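\documentclass[aip,jmp]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\t{^{\rm T}}
\def\e{{\rm e}}
\def\I{{\rm i}}
\def\h{{\cal H}}
\def\g{{\cal G}}
\def\s{{\cal S}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cI{{\cal I}}
\def\mfg{\mathfrak{g}}
\def\mfn{\mathfrak{n}}
\def\mfq{\mathfrak{q}}
\def\mfs{\mathfrak{s}}
\def\mfz{\mathfrak{z}}
\def\so{\mathfrak{so}}
\def\tr{{\rm tr}}
\def\id{{\bf 1}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\SO{{\rm SO}}
\def\SU{{\rm SU}}
\def\Sp{{\rm Sp}}
\def\Spin{{\rm Spin}}

\begin{document}

\title{Entanglement and the dimension of the Bloch ball without tomographic locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masanes, M\"uller, P\'erez-Garc\'ia and Augusiak proved that two $d$-dimensional Bloch balls with continuous reversible dynamics can interact only if $d=3$, provided that local measurements determine the joint state. We drop this proviso and allow $h$ further parameters which are invisible to local measurements. For local group $\SO(d)$ with $d\geq5$, we prove that there is no interaction, and no entanglement in the local statistics, as long as $h<d(d+1)$. This bound is exact for interaction, since we construct an interacting theory with $h=d(d+1)$. For entanglement it is exact to leading order in $d$. We also show that, for every other group transitive on the sphere, the number of parameters needed grows like $d^2$. Hence the no-interaction theorem survives until about half of the parameters of the joint state are hidden from local measurements.
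\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much tomographic locality is needed to explain why the Bloch ball is three-dimensional? Tomographic Locality says that a joint state is determined by the statistics of local measurements. It is an axiom in many reconstructions of quantum theory (QT), beginning with Hardy's~\cite{Hardy}. Masanes, M\"uller, P\'erez-Garc\'ia and Augusiak~\cite{MMPA} combined it with Continuous Reversibility and proved that two systems whose state spaces are $d$-dimensional balls can neither interact nor become entangled unless $d=3$. Their theorem is a step in derivations of QT~\cite{DQT} and of the dimension of space~\cite{3D}. Krumm and M\"uller~\cite{KM} extended it to any number of systems with local group $\SO(d)$, and the case $d=3$ was settled in~\cite{Torre}.

All these results need Tomographic Locality to hold exactly, and there is reason to suspect that they are fragile. Two bits of real QT are discs. They interact and become entangled, and their joint state has just one parameter that local measurements cannot see~\cite{HW}. Such parameters are called \emph{holistic}. If one or a few of them were enough in every dimension, the theorem of~\cite{MMPA} would say little about theories that are nearly, but not exactly, locally tomographic.

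In this work we count the holistic parameters that an interaction requires. For local group $\SO(d)$ the minimum is one for $d=2$ and zero for $d=3$, and we prove that it is exactly $d(d+1)$ for all $d\geq5$. Below this number there is no entanglement in the local statistics either. For all other infinite families of groups considered in~\cite{MMPA} we find the order of growth, which is again $d^2$.

Balls with holistic parameters have been studied before. Daki\'c and Brukner~\cite{DB} allowed them, and argued that a rotationally invariant pairwise interaction can generate the rotations of a single system, in a macroscopic limit, only if $d=3$. We impose no invariance on the interaction and take no limit. Barnum, Graydon and Wilce~\cite{BGW} studied Jordan-algebraic composites of balls, which are built from Clifford algebras of dimension exponential in $d$. Our examples have dimension quadratic in $d$. The locally visible part of a joint state is the \emph{shadow} of~\cite{shadow}, and the entanglement we consider is called \emph{tomographically local} in~\cite{TNL}. We know of no earlier bound on the number of holistic parameters beyond the inequality $h\geq1$ implied by~\cite{MMPA}.

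On the mathematical side, we take from~\cite{MMPA,Torre,KM} the method of expanding vanishing probabilities to first and second order. With holistic parameters these expansions constrain only one block of each generator. The main new step is to apply them to commutators. This determines the Gram matrix of the block that carries correlations into the holistic parameters, and the rank of this matrix gives the count.

\section{Results: the price of an interaction}\label{results}

This section defines the theories directly in terms of linear algebra. Section~\ref{axioms} derives the definition from operational assumptions.

\subsection{Two binary systems with tomographic locality}

A binary system has states $a\in D=\R^d$ with $|a|\leq1$, where $d\geq2$. Its reversible transformations form a compact connected group $\h\leq\SO(d)$ which is transitive on the unit sphere. As in~\cite{MMPA} we write $\hat a=(1,a)$ and $\hat A=1\oplus A$. The statistics of local measurements on two systems are described by a vector
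\[
(1,a,b,c)\in V_{\rm loc}=\R^{1+d}\otimes\R^{1+d},
\]
where $a,b$ are the two Bloch vectors and $c\in D\otimes D$ is the correlation matrix. We identify $a\otimes b$ with $ab\t$. The outcome associated with unit vectors $x,y$ has probability $\frac14(1+x\cdot a+y\cdot b+x\cdot cy)$, so consistency requires
\begin{equation}\label{pos}
1+x\cdot a+y\cdot b+x\cdot cy\geq0\qquad\mbox{for all } |x|=|y|=1 .
\end{equation}
The vector is \emph{separable} if it is a convex combination of products $\hat a\otimes\hat b$ of states. Under Tomographic Locality it is the whole joint state. The main theorem of~\cite{MMPA} says that then, for $d\neq3$, every continuous reversible transformation has the form $\hat A\otimes\hat B$ with $A,B\in\SO(d)$.

\subsection{Two binary systems beyond tomographic locality}\label{def}

A \emph{theory} with local group $\h$ consists of a finite-dimensional real vector space $V$, a compact connected group $\g\leq{\rm GL}(V)$, and the following maps.
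\begin{enumerate}
\item Linear maps $\iota:V_{\rm loc}\to V$ and $\pi:V\to V_{\rm loc}$ with $\pi\iota=\id$. The vector $\omega_{ab}=\iota(\hat a\otimes\hat b)$ describes independent preparations of $a$ and $b$. The map $\pi=(\pi_0,\pi_A,\pi_B,\pi_C)$ gives the normalization, the two Bloch vectors and the correlation matrix.
\item A continuous homomorphism $\lambda:\h\times\h\to\g$, describing local transformations, with
\[
\lambda(A,B)\,\iota=\iota\,(\hat A\otimes\hat B),\qquad \pi\,\lambda(A,B)=(\hat A\otimes\hat B)\,\pi .
\]
\end{enumerate}
We require that $\pi_0G=\pi_0$, and that $\pi G\omega_{ab}$ satisfies~(\ref{pos}), for all $G\in\g$ and all unit vectors $a,b$. The set of normalized states $\s^1$ is the convex hull of these vectors $G\omega_{ab}$. The number of holistic parameters is
\[
h=\dim K=\dim V-(d+1)^2,\qquad K=\ker\pi .
\]

A theory is \emph{interacting} if, for some $G\in\g$, the marginal $\pi_AG\omega_{ab}$ depends on $b$ or the marginal $\pi_BG\omega_{ab}$ depends on $a$. It is \emph{entangling} if $\pi\omega$ is not separable for some $\omega\in\s^1$. It is \emph{inert} if it is neither. In an inert theory, local measurements violate no Bell inequality.

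The case $h=0$ is the family of~\cite{MMPA}. There, absence of interaction means that $\g$ acts on each ball by rotations, so inertness is the conclusion of that paper. For $h>0$ one cannot expect product states to remain uncorrelated. Indeed, let $V$ contain two copies of each Bloch vector, and let an extra $\SO(2)$ rotate the copies into each other. This theory has $h=2d$ and produces the statistics $(1,a\cos\theta,b\cos\theta,a\otimes b)$, which are classically correlated.

Our main result is the following.

\begin{thm}\label{thm1}
Let $\h=\SO(d)$ with $d\geq5$. Every theory with $h<d(d+1)$ is inert.
\end{thm}

A bound of the same order holds for the other local groups.

\begin{thm}\label{thm2}
Let $d\geq8$ and let $\h\leq\SO(d)$ be any compact connected group transitive on the sphere, other than $\Spin(9)$. Every theory with $h<(d-4)(d+2)/8$ is inert. For $\Spin(9)$ the same holds if $h<9$, and for $\SO(4)$ if $h<3$.
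\end{thm}

The next theorem shows how close these bounds are to the truth.

\begin{thm}\label{thm3}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] For every $\h$ there is an interacting theory with $h=d(d+1)$.
\item[(b)] For every $\h\leq{\rm U}(d/2)$ there is an interacting theory with $h=d(d-1)/2$ in which local measurements attain the CHSH value $2\sqrt2$.
\item[(c)] For every $\h$ there is a theory with $h=d^2+16d+28$ in which local measurements attain the CHSH value $2\sqrt2$.
\end{enumerate}
\end{thm}

Thus for $\h=\SO(d)$ and $d\geq5$, the least $h$ of an interacting theory is $d(d+1)$, and the least $h$ of an entangling theory is $d^2+O(d)$. In both cases the fraction of locally accessible parameters is at most $(d+1)/(2d+1)\leq6/11$. In other words:
\begin{center}{\em
If local measurements reveal more than $6/11$ of the parameters of two\\ rotationally symmetric binary systems, interaction or entanglement implies $d\leq4$.
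}\end{center}

\section{Axiomatization of the family of theories}\label{axioms}

\subsection{Composite systems}

We use the standard framework of generalized probability theory~\cite{Hardy,Barrett}. The normalized states of a system form a compact convex set in a finite-dimensional vector space. Outcome probabilities and transformations are linear, because they respect mixtures. The reversible transformations form a compact group.

In a composite system one can measure, prepare and transform the two parts independently. The joint probability of two local outcomes is linear in the state and in each local effect, and this defines $\pi$. An independent preparation respects mixtures on either side, and this defines $\iota$. Its outcome probabilities factorize, so $\pi\iota=\id$. Local transformations on different sides commute, and those on the same side compose according to $\h$. This defines $\lambda$, which we take to be continuous. Finally, a local transformation can be absorbed into the local preparation that precedes it or the local measurement that follows it. These are the two identities for $\lambda$.

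\subsection{Axioms}

We keep two axioms of~\cite{MMPA}, and add a third which is automatic under Tomographic Locality.
\begin{description}
\item[Roundness] the normalized states of a binary system form a strictly convex set.
\item[Continuous Reversibility] a connected group of reversible transformations acts transitively on the pure states of each system.
\item[Pure Products] independent preparations of pure states yield a pure state.
\end{description}
As shown in~\cite{MMPA}, the first two make each binary system a ball with a group $\h$ as above. Let $\g$ be the identity component of the group of reversible transformations of the composite. By the last two axioms, the pure states of the composite are the vectors $G\omega_{ab}$. We therefore obtain a theory in the sense of Section~\ref{def}.

Conversely, in any such theory the vectors $G\omega_{ab}$ form one orbit of $\g$. This orbit lies on a sphere for an invariant inner product, so all its points are pure and the axioms hold. If Pure Products or the transitivity of $\g$ fails, Theorems~\ref{thm1} and~\ref{thm2} still apply to all states that can be reached from independent preparations.

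\section{Proof of Theorems 1 and 2}

\subsection{Groups that are transitive on the sphere}\label{groups}

By the classification in~\cite{Montgomery,Borel}, in the linear form given in~\cite{MMPA}, $\h$ is one of $\SO(d)$, $\SU(d/2)$, ${\rm U}(d/2)$, $\Sp(d/4)$, $\Sp(d/4)\times{\rm U}(1)$, $\Sp(d/4)\times\SU(2)$, ${\rm G}_2$ ($d=7$), $\Spin(7)$ ($d=8$) and $\Spin(9)$ ($d=16$). For $d\geq8$, each of these contains a transitive group from Table~\ref{tab}. Restricting $\lambda$ to a transitive subgroup changes neither $h$ nor inertness. Hence we assume from now on that $\h$ is in Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\h$ & $d$ & $\F$ & $m$\\ \hline\hline
$\SO(d)$ & $d\geq5$ & $\R$ & $d(d-1)/2$\\ \hline
$\SO(4)$ & $4$ & $\R$ & $3$\\ \hline
$\SU(n)$, $n\geq4$ & $2n$ & $\mathbb C$ & $n(n-1)/2$\\ \hline
$\Sp(n)$, $n\geq2$ & $4n$ & $\mathbb H$ & $2n^2-n-1$\\ \hline
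$\Spin(7)$ & $8$ & $\R$ & $7$\\ \hline
$\Spin(9)$ & $16$ & $\R$ & $9$\\ \hline
\end{tabular}
\end{center}
\caption{The groups used in the proof. $\F$ is the algebra of $d\times d$ matrices that commute with $\h$. Every real irreducible representation of $\h$, other than the trivial one and $D$, has dimension at least $m$. So does every representation of $\h\times\h$ on which both factors act nontrivially in some irreducible summand.}\label{tab}
\end{table}

The values of $m$ are standard consequences of Weyl's dimension formula~\cite{FH}. For $\SO(d)$, $d\geq5$, we use two further standard facts. First, $D\otimes D=\R\oplus\Lambda^2\oplus S^2_0$ splits into the trace, antisymmetric and traceless symmetric parts. These are absolutely irreducible and inequivalent to each other and to $D$. Second, every complex irreducible representation of $\SO(d)$, other than the trivial and the defining one, has dimension greater than $d+1$.

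Every group in Table~\ref{tab} is semisimple and satisfies $d>\dim\F$. Moreover, \emph{$D\otimes D$ contains no copy of $D$}. For $\SO(d)$, $d\geq5$, this was just stated. For $\SU(n)$, the central element $\zeta=\e^{2\pi\I/n}$ has eigenvalues $\zeta^{\pm1}$ on $D$ and $1,\zeta^{\pm2}$ on $D\otimes D$. The remaining groups contain $-\id$.

Invariant bilinear forms on $D$ have the form $x\cdot Fr$ with $F\in\F$. Hence
\begin{equation}\label{perp}
\mbox{every invariant bilinear map on $D\times D$ vanishes at $(r,x)$ if $x\perp\F r$.}
\end{equation}
For each $r$ there is a unit vector $x\perp\F r$, because $d>\dim\F$.

\subsection{Lie algebras}

We may assume that the theory is \emph{minimal}: $\s^1$ spans $V$, and no nonzero $\g$-invariant subspace lies in $K$. To achieve this, restrict to the span of $\s^1$, divide by the largest invariant subspace contained in $K$, and replace $\g$ by its image. This preserves all maps $\pi G\iota$ and does not increase $h$.

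Fix a $\g$-invariant inner product on $V$. The Lie algebra $\mfg$ then consists of antisymmetric matrices, and it carries the invariant inner product $-\tr(XY)$. Let $\h_A,\h_B$ be the two factors of the local group. They act on $V$ through $\lambda$ and on $\mfg$ by conjugation. Let $P_A,P_B$ be the projectors onto the orthogonal complements of the vectors fixed by $\h_A$ and by $\h_B$. These commute, and give a decomposition of $V$ and an analogous one of $\mfg$:
\[
V=V_0\oplus V_A\oplus V_B\oplus V_{AB},\qquad \mfg=\mfg_0\oplus\mfg_A\oplus\mfg_B\oplus\mfg_{AB}.
\]
The subscript lists the factors that act nontrivially on each irreducible summand. We call the last part \emph{mixed}. The maps $\pi_0,\pi_A,\pi_B,\pi_C$ vanish on all parts except $V_0,V_A,V_B,V_{AB}$, respectively. Write
\[
\omega_{ab}=\tau+\alpha(a)+\beta(b)+\gamma(a\otimes b),\qquad C=\gamma(D\otimes D),
\]
where the four terms lie in the four parts of $V$. Note that $V_{AB}=C$ exactly when $K$ has no mixed part.

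A representation of one factor is \emph{$D$-isotypic} if it is a sum of copies of $D$. An irreducible real representation of $\h_A\times\h_B$ restricts to multiples of single irreducible representations $\rho_A$ and $\rho_B$ of the two factors, and we call $(\rho_A,\rho_B)$ its \emph{type}. By a \emph{copy $X_r$ of $D$} we mean a linear family $r\mapsto X_r\in\mfg$ that is equivariant for the factor in question.

We use two selection rules, and their versions for $B$.
\begin{enumerate}
\item[(R1)] If $X\in\mfg_0\oplus\mfg_B$, then $X$ commutes with $P_A$. If $X\in\mfg_A\oplus\mfg_{AB}$, then $X$ has no matrix elements between $\h_A$-fixed vectors, because its average over $\h_A$ is zero.
\item[(R2)] Suppose that $V_A\oplus V_{AB}$ is $D$-isotypic for $\h_A$. Then the generators in the $D$-isotypic part of $\mfg$ exchange the range and the kernel of $P_A$, and those orthogonal to this part preserve both. This holds because the off-diagonal blocks of ${\rm End}(V)$ are $D$-isotypic, while the diagonal blocks contain no copy of $D$.
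\end{enumerate}

\subsection{First- and second-order constraints}

If $u$ is a unit vector, a linear function of $x$ that is bounded on the unit sphere by a multiple of $1-x\cdot u$ must vanish. To see this, take $x=u$ and then $x$ close to $u$. We use this observation twice.

\begin{lemma}\label{Lpos}
Let $(1,a,b,c)$ satisfy~(\ref{pos}). Then:
\begin{enumerate}
\item[(i)] for unit vectors $x,y$ we have $|x\cdot cy|\leq1$, $\ |b-c\t x|\leq1-x\cdot a$ and $|a-cy|\leq1-y\cdot b$;
\item[(ii)] if $|a|=1$ or $|b|=1$, then $c=a\otimes b$;
\item[(iii)] if $c=u\otimes v$ with $|u|=|v|=1$, then $a=su$ and $b=sv$ for some real $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~(\ref{pos}) with the various signs of $x,y$. If $|a|=1$, it gives $|(c-a\otimes b)\t x|\leq2(1-x\cdot a)$, which implies (ii). For (iii), taking $x=\pm u$ gives $|b\mp v|\leq1\mp u\cdot a$. The triangle inequality $2\leq|b-v|+|b+v|$ is then an equality, so $b=(u\cdot a)v$. In the same way $a$ is parallel to $u$.
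\end{proof}

Let $\omega$ be a state with $\pi_A\omega=a$ and $|a|=1$, and let $X\in\mfg$. The probability of the outcome $(-a,y)$ in the state $\e^{tX}\omega$ is nonnegative and vanishes at $t=0$. Hence its derivative there is zero for every $y$. Since $\pi_0X=0$, this says
\begin{equation}\label{first}
a\cdot\pi_AX\omega=0,\qquad(\pi_CX\omega)\t a=\pi_BX\omega .
\end{equation}

Define $X^\flat=\pi X\iota$ and $X_{CC}=\pi_CX\gamma$. Both depend equivariantly on $X$. Consider the following spaces of matrices on $\R^{1+d}$:
\[
\cA=\{0\oplus R: R\in\so(d)\},\qquad \cB=\Big\{B_w=\begin{bmatrix}0&w\t\\ w&0\end{bmatrix}:w\in D\Big\},\qquad\cI=\R\id .
\]
As representations, $\cB\cong D$ and $\cA\subset D\otimes D$, so $\cA$ contains no copy of $D$. The next lemma is the first-order constraint of~\cite{MMPA}, in the form used in~\cite{Torre,KM}.

\begin{lemma}\label{Lfirst}
For all $X\in\mfg$,
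\[
X^\flat\in(\cA\otimes\cI)\oplus(\cI\otimes\cA)\oplus(\cA\otimes\cA)\oplus(\cA\otimes\cB)\oplus(\cB\otimes\cA).
\]
In particular $X_{CC}=R\otimes\id+\id\otimes R'+\Theta$, where $R,R'\in\so(d)$ and $\Theta\in\so(d)\otimes\so(d)$ is symmetric.
\end{lemma}

\begin{proof}
Contract the second factor of $X^\flat$ with $\hat y$ and $\hat b$. By~(\ref{first}), the resulting matrix $Q$ satisfies $(1,-a)\cdot Q\,(1,a)=0$ for all unit $a$. Separating the odd and even parts in $a$ gives $Q\in\cA\oplus\cB\oplus\cI$. The same holds for the other factor, so $X^\flat\in(\cA\oplus\cB\oplus\cI)^{\otimes2}$. Matrices in $\cA$ have zero first row, and matrices in $\cB\oplus\cI$ are determined by their first row. Hence $\pi_0X=0$ removes the component in $(\cB\oplus\cI)^{\otimes2}$.
\end{proof}

The following is an adaptation of the treatment of block-diagonal transformations in~\cite{MMPA}.

\begin{lemma}\label{Lblock}
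If $V_{AB}=C$ and $X\in\mfg$ preserves $C$, then $X_{CC}=R\otimes\id+\id\otimes R'$ with $R,R'\in\so(d)$.
\end{lemma}

\begin{proof}
Put $Y=R\otimes\id+\id\otimes R'$. Since $X$ also preserves $C^\perp$, the correlation matrix of $\e^{tX}\omega_{ab}$ is $\e^{t(Y+\Theta)}(a\otimes b)$. By Lemma~\ref{Lpos}(i), its inner product with $\e^{tY}(a\otimes b)$ is at most 1. Summing over $a,b$ in an orthonormal basis gives
\[
d^2\geq\tr\big(\e^{-tY}\e^{t(Y+\Theta)}\big)=d^2+\tfrac12t^2\,\tr\,\Theta^2+O(t^3).
\]
As $\Theta$ is symmetric, it vanishes.
\end{proof}

\begin{lemma}\label{Lconst}
Suppose that $V_B\oplus V_{AB}$ is $D$-isotypic for $\h_B$, and let $X=X_w$ belong to a copy of $D$ for $\h_B$. Then $\pi\e^{tX}\omega_{ab}=\hat a\otimes\hat b$ for all $t$ and all unit vectors $a,b$ with $b\perp\F w$. Moreover $\pi_AX^2\alpha=0$.
\end{lemma}

\begin{proof}
Let $\epsilon:D\to V$ be $\h_B$-equivariant. By (R2), $X_w\epsilon(b)$ is fixed by $\h_B$, so it vanishes by~(\ref{perp}). The functionals $b\cdot\pi_B$ and $(x\otimes b)\cdot\pi_C$ are inner products with vectors of the form $\epsilon(b)$. They are therefore conserved by $\e^{tX}$. Writing $\pi\e^{tX}\omega_{ab}=(1,a_t,b_t,c_t)$, we get $b\cdot b_t=1$ and $c_tb=a$. Lemma~\ref{Lpos}(i) and (ii) give $b_t=b$, $a_t=a$ and $c_t=a\otimes b$. In particular $\pi_AX^2\omega_{ab}=0$. The part of this equation that is odd in $a$ and even in $b$ is the last claim.
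\end{proof}

\subsection{Mixed generators that annihilate the correlations}

A mixed generator might leave the correlations untouched and act only on the other parameters. We now exclude this.

\begin{lemma}\label{Lkill}
If $V_{AB}=C$ and $\mfg_{AB}\,C=0$, then $\mfg_{AB}=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $[\mfg,\mfg_{AB}]$ annihilates $C$.} This is clear for commutators with $\mfg_0$ and with $\mfg_{AB}$. Let $X\in\mfg_{AB}$, and let $Y$ belong to an irreducible subrepresentation of $\mfg_A$. Then $YC\subset V_B\oplus C$ and $[X,Y]=XY$ on $C$.

The $V_B$ component of $Y\gamma(x\otimes y)$ is an $\h_A$-invariant bilinear function of $Y$ and $x$. It vanishes unless $Y=Y_r$ lies in a copy of $D$, and in that case it vanishes for $x\perp\F r$. So $[X,Y]$ annihilates $\gamma(x\otimes D)$ for some $x\neq0$. On the other hand $[X,Y]\in\mfg_B\oplus\mfg_{AB}$, since its average over $\h_B$ is zero. Its restriction to $C$ therefore agrees with that of an element of $\mfg_B$, and the kernel of this restriction is $\h_A$-invariant. Hence the kernel is all of $C$. The argument for $\mfg_B$ is the same.

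\emph{Step 2: a simple ideal annihilates $C$.} Suppose that $\mfg_{AB}\neq0$. The algebra $\mfg$ is the sum of its centre and its simple ideals, so some simple ideal $\mfs$ has $\mfs_{AB}\neq0$. The space $\mfs_A\oplus\mfs_{AB}$ is normalized by its complement $\mfs_0\oplus\mfs_B$. The subalgebra that it generates is thus a nonzero ideal, namely $\mfs$. Likewise $\mfs_B\oplus\mfs_{AB}$ generates $\mfs$.

Let $Z\in\mfs_B$ be orthogonal to $[\mfs,\mfs_{AB}]$. By invariance of the inner product, $Z$ commutes with $\mfs_{AB}$. For $Y\in\mfs_A$, the commutator $[Z,Y]$ lies in $\mfs_{AB}$. It is also orthogonal to $\mfs_{AB}$, again by invariance, so it is zero. Thus $Z$ commutes with a generating set, and $Z=0$. Since $[\mfs,\mfs_{AB}]$ is invariant under the local group, it follows that it contains $\mfs_B$. By Step 1, the generating set $\mfs_B\oplus\mfs_{AB}$ annihilates $C$, and so does $\mfs$.

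\emph{Step 3: the action on $W=\mfs V$.} This subspace is nonzero and $\g$-invariant. It is orthogonal to $C$, so it has no mixed part. Let $\mfz$ be the sum of the centre and of the simple ideals that commute with the local group. We claim that every remaining simple ideal $\mfs'\neq\mfs$ acts trivially on $W$.

Otherwise $\mfs'$ acts nontrivially on an irreducible summand $E\otimes E'$ of the complexification of $W$. Here $E$ is a nontrivial representation of $\mfs$, and $E'$ is a representation of the complementary ideal. Project the local Lie algebra onto these two ideals. Both local factors act nontrivially on $E$, and at least one, say $\h_A$, acts nontrivially on $E'$. Take a highest weight vector in $E$ with nonzero $\h_B$-weight, and one in $E'$ with nonzero $\h_A$-weight. Dominant weights of a semisimple algebra cannot cancel, so the product of these vectors generates a mixed representation. This contradiction proves the claim.

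Let $S$ and $Z$ be the connected groups generated by $\mfs$ and $\mfz$. Every $G\in\g$ acts on $W$ as some $\sigma z$ with $\sigma\in S$ and $z\in Z$. Since $\mfz$ commutes with the local group, it preserves $C$. By Lemma~\ref{Lblock}, $z$ acts there as $F\otimes F'$ with orthogonal $F,F'\in\F$.

\emph{Step 4: $W$ is invisible.} The state $\sigma z\omega_{ab}$ has correlation matrix $Fa\otimes F'b$. By Lemma~\ref{Lpos}(iii), its first marginal is parallel to $Fa$ for all unit $a,b$. As $\sigma z$ preserves $C$, this marginal has the form $v+Ma+M'b$. Adding the statements for $\pm a$ gives $v+M'b=0$. Then every vector is an eigenvector of $F^{-1}M$, so $M$ is a real multiple of $F$.

The average over $S$ is $\id-P_W$, where $P_W$ projects onto $W$. Subtracting this average, we obtain for every $G\in\g$ a matrix $T_G\in\F$ with
\[
\pi_AP_WG\omega_{ab}=T_G\,a .
\]
Applied to $\lambda(A,\id)G$, this gives $AT_G\in\F$ for all $A\in\h$. If $T_G\neq0$ then $\h\subset\F$, which contradicts transitivity because $d>\dim\F$. So $T_G=0$, and since the states span $V$, the map $\pi_A$ vanishes on $W$. The same holds for $\pi_B$. Also $\pi_CW=0$ because $W\perp C$, and $\pi_0W=0$ because $\pi_0\mfs=0$. Hence $W\subset K$, contradicting minimality.
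\end{proof}

\subsection{Theories without mixed generators}

\begin{lemma}\label{Linert}
Suppose that $V_{AB}=C$ and $\mfg_{AB}=0$. The theory is inert in each of the following cases:
\begin{enumerate}
\item[(a)] $V_A$ and $V_B$ are $D$-isotypic;
\item[(b)] $\F=\R$, and $V_A$ either is $D$-isotypic or contains only one copy of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mfn_A,\mfn_B$ be the subalgebras generated by $\mfg_A,\mfg_B$. They commute, because $[\mfg_A,\mfg_B]\subset\mfg_{AB}$. They are normalized by $\mfg_0$, so they are ideals. The orthogonal complement of their sum is an ideal $\mfz\subset\mfg_0$. Hence every $G\in\g$ is a product $zg_Ag_B$ of elements of three commuting connected groups $Z,N_A,N_B$. The group $N_A$ contains $\h_A$ and commutes with $\h_B$, and conversely for $N_B$.

\emph{Step 1: there is no interaction.} Let $Y$ belong to an irreducible subrepresentation of $\mfg_B$. By (R1), $\pi_AY$ vanishes on $V_0\oplus V_A\oplus V_B$. Its restriction to $C$ is determined by the $\cA\otimes\cB$ component of $Y^\flat$. We show that this component is zero.

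Its first factor commutes with $\h$, so it is zero if $\F=\R$. It is also zero unless $Y=Y_w$ lies in a copy of $D$. In the remaining case we are in (a), and Lemma~\ref{Lfirst} gives $Y^\flat=\sum_kA_k\otimes B_{w_k}$ for a basis $A_k$ of $\cA$. By Lemma~\ref{Lconst} there is a unit vector $b$ with $Y^\flat(\hat a\otimes\hat b)=0$ for all $a$. This forces all $w_k$ to vanish.

Thus $\pi_A\mfg_B=0$, and $\pi_Ag_B=\pi_A$ for all $g_B\in N_B$. Therefore $\pi_AG=\pi_Azg_A$, and $\pi_AG\lambda(\id,B)=\pi_AG$ for all $B\in\h$. So $\pi_AG\omega_{ab}$ does not depend on $b$. The same holds with the systems exchanged.

\emph{Step 2: $N_AN_B$ produces product statistics.} Put $u=\pi_Ag_A\omega_{ab}$, which does not depend on $b$, and $v=\pi_Bg_B\omega_{ab}$, which does not depend on $a$. The state $g_B\omega_{ab}$ has the pure marginal $a$. By Lemma~\ref{Lpos}(ii), the difference $\kappa=g_B\omega_{ab}-\omega_{av}$ lies in $K$. So $\eta=P_B\kappa$ lies in $V_B$. It is the $V_B$ component of $g_B(\tau+\beta(b))-\beta(v)$, and hence does not depend on $a$.

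Let $X\in\mfg_A$. Apply~(\ref{first}) to the two states $g_B\omega_{ab}$ and $\omega_{av}$, and subtract. Since $\pi_BX=0$ and $X$ commutes with $P_B$, we get $(\pi_CX\eta)\t a=0$ for all $a$. But $X\eta\in C$ by (R1), so $X\eta=0$. Thus $N_A$ fixes $\eta$, and $\pi_Cg_A\kappa=\pi_Cg_A\eta=0$. For unit $b'$, Lemma~\ref{Lpos}(ii) gives $\pi_Cg_A\omega_{ab'}=u\otimes b'$, and this extends to $b'=v$ by convexity. We conclude that
\[
\pi_Cg_Ag_B\omega_{ab}=u\otimes v .
\]

\emph{Step 3: the effect of $z$.} By Lemma~\ref{Lblock}, $z$ acts on $C$ as $F\otimes F'$ with orthogonal $F,F'\in\F$. Undoing these local rotations affects neither~(\ref{pos}) nor separability. It turns $\pi G\omega_{ab}$ into
\[
(1,u',v',u\otimes v),\qquad u'=F^{-1}\pi_Azg_A\omega_{ab},\quad v'=F'^{-1}\pi_Bzg_B\omega_{ab}.
\]
Here $u'$ does not depend on $b$ or $g_B$, and $v'$ does not depend on $a$ or $g_A$. For $g_A=g_B=\id$, Lemma~\ref{Lpos}(iii) gives $u'=sa$ and $v'=sb$. The number $s$ is then independent of $a$ and $b$. Taking $g_B=\id$ and $y=\pm b$ in~(\ref{pos}), and similarly for the other system, gives
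\begin{equation}\label{cone}
|u'\pm u|\leq1\pm s,\qquad|v'\pm v|\leq1\pm s .
\end{equation}
It suffices to prove that $u'=su$, because then
\[
(1,u',v',u\otimes v)=\tfrac12(1,u)\otimes(1+s,v'+v)+\tfrac12(1,-u)\otimes(1-s,v'-v)
\]
is separable by~(\ref{cone}).

Suppose first that $\F=\R$ and $V_A$ contains one copy of $D$. Then $Z$ acts trivially on this copy and on $C$. So $\pi_Az=\pi_A$, and we have $s=1$ and $u'=u$.

\emph{Step 4: the case in which $V_A$ is $D$-isotypic.} The map $\delta=F^{-1}\pi_Az-s\pi_A$ vanishes on $V_0\oplus V_B\oplus C$, and $u'-su=\delta g_A\omega_{ab}$. For unit $x$, the inequalities~(\ref{cone}) give
\[
x\cdot(u'-su)\leq(1+s)(1-x\cdot u),\qquad x\cdot(su-u')\leq(1-s)(1-x\cdot u).
\]
Therefore
\begin{equation}\label{dom}
|x\cdot\delta g_A\omega_{ab}|\leq2\,(1-x\cdot\pi_Ag_A\omega_{ab}).
\end{equation}

By (R2), $\mfn_A=\mfn^0\oplus\mfn^1$, where $\mfn^1$ is the $D$-isotypic part and exchanges the range and kernel of $P_A$, while $\mfn^0$ preserves them. In particular $\mfn^0$ is a subalgebra which normalizes $\mfn^1$, and $[\mfn^1,\mfn^1]\subset\mfn^0$. Let $N^0\supset\h_A$ be the group generated by $\mfn^0$.

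By Lemma~\ref{Lblock}, any $n\in N^0$ acts on $C$ as a product of rotations. Since $\pi_Cn\omega_{ab}=u\otimes b$ with $u=\pi_An\omega_{ab}$, this vector $u$ runs over the unit sphere as $a$ does. Then~(\ref{dom}) with $g_A=n$ gives $\delta n\alpha(a)=0$. Next take $g_A=\e^{tX}n$ with $X\in\mfn^1$, and $x=u$. The right side of~(\ref{dom}) is nonnegative and vanishes at $t=0$, so it is $O(t^2)$. Hence $u\cdot\delta Xn\omega_{ab}=u\cdot\delta Xn\tau=0$ for all unit $u$. Altogether, $\delta$ vanishes on
\[
E={\rm span}\{n\alpha(a),\ Xn\tau\ :\ n\in N^0,\ X\in\mfn^1,\ a\in D\}\subset V_A .
\]

Let $E_0\subset V_0$ be spanned by $N^0\tau$ and $\mfn^1E$. Both $E$ and $E_0$ are $N^0$-invariant. We claim that $\mfn^1\mfn^1E\subset E$. Let $X_r$ be a copy of $D$ in $\mfn^1$, let $X'\in\mfn^1$, and let $\epsilon:D\to E$ be equivariant. For $r\perp\F x$ we have $X_r\epsilon(x)=0$ by~(\ref{perp}), and so
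\[
X_rX'\epsilon(x)=[X_r,X']\,\epsilon(x)\in E .
\]
The vector $X'\epsilon(x)$ is fixed by $\h_A$, so the left side is equivariant in $r$. As $D$ is irreducible, it lies in $E$ for every $r$. This proves the claim.

It follows that $E\oplus E_0$ is $N_A$-invariant. It contains $\tau+\alpha(a)$ and is annihilated by $\delta$. Since $g_A$ commutes with $P_B$, we get $u'-su=\delta g_A(\tau+\alpha(a))=0$.
\end{proof}

\subsection{Holistic scalars and vectors}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The bounds in the theorem do not exceed the number $m$ of the corresponding group in Table~\ref{tab}. So we may assume $h<m$. Then $V_{AB}=C$, and $V_A,V_B$ are $D$-isotypic. By Lemmas~\ref{Lkill} and~\ref{Linert}(a), it suffices to show that each irreducible $\mfq\subset\mfg_{AB}$ annihilates $C$. Let $(\rho_A,\rho_B)$ be its type.

If neither $\rho_A$ nor $\rho_B$ is $D$, then $\mfq$ preserves $C$ by (R2). By Lemma~\ref{Lblock}, the image of $\mfq$ under $X\mapsto X_{CC}$ has no mixed part, so it is zero. Hence $\mfq C=0$.

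By symmetry we may now assume $\rho_B=D$. We claim that $\mfq$ is spanned by elements $X$ with
\begin{equation}\label{nodecay}
\pi_AX^2\alpha=0,\qquad\pi_BX^2\beta=0 .
\end{equation}
If $\rho_A\neq D$, take elements of copies of $D$ for $\h_B$. The first equation is Lemma~\ref{Lconst}. For the second, (R2) gives $XV_B\subset V_0$, and then (R1) gives $XV_B=0$. If $\rho_A=D$, then $\mfq$ is a quotient of $D\otimes D$. Take the images of product vectors, and apply Lemma~\ref{Lconst} to both systems.

By (R2), $X^2$ preserves the four parts of $V$. The probability of the outcome $(-a,-b)$ in the state $\e^{tX}\omega_{ab}$ vanishes at $t=0$, so its second derivative there is nonnegative. By~(\ref{nodecay}) this reads $(a\otimes b)\cdot(X^2)_{CC}(a\otimes b)\geq0$. Sum over $a,b$ in an orthonormal basis, and let $P$ be the projector onto $C$. We obtain
\[
0\leq\tr(PX^2P)=-\tr\big((XP)\t XP\big),
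\]
so $XC=0$.
\end{proof}

\subsection{$\SO(d)$: mixed generators that move the correlations}

In the rest of this section $\h=\SO(d)$ and $d\geq5$. The following lemma contains the exact count.

\begin{lemma}\label{Lcount}
If $V_{AB}=C$ and $\mfg_{AB}\,C\neq0$, then $h\geq d(d+1)$.
\end{lemma}

\begin{proof}
Since $C$ is absolutely irreducible, we can scale the inner product so that $\gamma$ is an isometry and $\pi_C=\gamma\t$. Then $X_{CC}$ is antisymmetric for every $X\in\mfg$, and Lemma~\ref{Lfirst} gives
\[
X_{CC}\in\mathfrak l=\so(d)\otimes\id+\id\otimes\so(d).
\]
The space $\mathfrak l$ has no mixed part. Hence for $X\in\mfg_{AB}$ we have $X_{CC}=0$, and $\phi_X=X\gamma$ takes values in $V_0\oplus V_A\oplus V_B$. Applying the same constraint to a commutator gives
\begin{equation}\label{gauss}
\phi_X\t\phi_Y-\phi_Y\t\phi_X=-[X,Y]_{CC}\in\mathfrak l\qquad\mbox{for all }X,Y\in\mfg_{AB}.
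\end{equation}

Choose an irreducible $\mfq\subset\mfg_{AB}$ on which $\phi$ is nonzero. A component of $\phi$ in $V_0\oplus V_A$ requires $\rho_B=D$, and a component in $V_0\oplus V_B$ requires $\rho_A=D$. By symmetry we may assume $\mfq\cong\rho\otimes D$. We write $\phi_{rw}$ for the map associated with $r\otimes w$.

\emph{Case $\rho\neq D$.} Invariance under $\h_B$ gives $\phi_{rw}(x\otimes y)=(w\cdot y)\,\mu_rx$, where $\mu_r:D\to V_A$ is linear in $r$. Thus $\phi_{rw}\t\phi_{r'w'}=\mu_r\t\mu_{r'}\otimes ww'^{\rm T}$. Condition~(\ref{gauss}) with $r=r'$ and $w\perp w'$ shows that $\mu_r\t\mu_r$ is a multiple of $\id$. The multiple is an invariant quadratic form in $r$, so it equals $k|r|^2$ with $k>0$. With $w=w'$, the same condition shows that $\mu_r\t\mu_{r'}$ is symmetric. Hence $\mu_r\t\mu_{r'}=k\,(r\cdot r')\id$, and $r\otimes x\mapsto\mu_rx$ is injective. Since $\dim\rho\geq d(d-1)/2\geq2d$, we get $h\geq\dim V_A-d\geq2d^2-d\geq d(d+1)$.

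\emph{Case $\rho=D$.} Now
\[
\phi_{rw}(x\otimes y)=(w\cdot y)\,\mu(r\otimes x)+(r\cdot x)\,\nu(w\otimes y),
\]
with equivariant maps $\mu:D\otimes D\to V_0\oplus V_A$ and $\nu:D\otimes D\to V_B$. Invariance gives numbers $p,q,s$ with
\[
\mu(r\otimes x)\cdot\mu(r'\otimes x')=p\,(r\cdot x)(r'\cdot x')+q\,(r\cdot x')(r'\cdot x)+s\,(r\cdot r')(x\cdot x'),
\]
and numbers $p',q',s'$ for $\nu$. The eigenvalues of $\mu\t\mu$ on $\Lambda^2$, $S^2_0$ and $\R$ are $s-q$, $s+q$ and $s+q+dp$. Hence $s\geq|q|$, and likewise $s'\geq|q'|$. Since $V_B$ has no invariant vectors, $s'+q'+dp'=0$. The ranges of $\mu$ and $\nu$ are orthogonal, so
\begin{eqnarray*}
\phi_{rw}\t\phi_{r'w'}&=&\big[p\,rr'^{\rm T}+q\,r'r\t+s\,(r\cdot r')\id\big]\otimes ww'^{\rm T}\\
&&+\ rr'^{\rm T}\otimes\big[p'\,ww'^{\rm T}+q'\,w'w\t+s'\,(w\cdot w')\id\big].
\end{eqnarray*}
For a unit vector $w=w'$ and $r\perp r'$, the left side of~(\ref{gauss}) becomes
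\[
(rr'^{\rm T}-r'r\t)\otimes\big[(p-q+p'+q')\,ww\t+s'\id\big],
\]
which forces $p-q+p'+q'=0$. In the same way, $r=r'$ and $w\perp w'$ give $p+q+p'-q'=0$. Therefore
\[
q'=q,\qquad p'=-p .
\]
The eigenvalue of $\mu\t\mu$ on $\R$ is then $s+s'+2q$. For unit vectors $r,w$,
\begin{equation}\label{gram}
\phi_{rw}\t\phi_{rw}=s\,\id\otimes ww\t+s'\,rr\t\otimes\id+2q\,rr\t\otimes ww\t .
\end{equation}

We next show that $s>0$ forces a copy of $D$ into $K\cap V_A$. Let $X\in\mfq$ correspond to $r\otimes w$. The space in Lemma~\ref{Lfirst} has no summand of type $(D,D)$, so $X^\flat=0$. Together with (R1) and equivariance, this gives
\[
X\tau=0,\qquad X\alpha(a)=(r\cdot a)\,\tilde\beta(w),\qquad X\beta(b)=(w\cdot b)\,\tilde\alpha(r),
\]
with equivariant maps $\tilde\alpha:D\to K\cap V_A$ and $\tilde\beta:D\to K\cap V_B$.

Suppose that $\tilde\alpha=0$, and take a unit vector $a\perp r$. Then $X\omega_{aw}=\mu(r\otimes a)$, which lies in the summands of $V_A$ equivalent to $\Lambda^2$ and $S^2_0$. By (R1), $X$ maps these summands into $V_B\oplus C$. The $V_B$ component vanishes, because these summands have no invariant pairing with $D$. So $X^2\omega_{aw}\in C$, and~(\ref{gram}) gives
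\[
\pi\e^{tX}\omega_{aw}=\big(1,\ a,\ w,\ (1-\tfrac12st^2)\,a\otimes w\big)+O(t^3).
\]
Lemma~\ref{Lpos}(i) with $x=a$ now implies $s=0$. Hence $s>0$ implies $\tilde\alpha\neq0$. In the same way, $s'>0$ implies $\tilde\beta\neq0$.

It remains to count. If $s>0$, then $\mu$ is nonzero on $\Lambda^2$ or on $S^2_0$. The image lies in $K$, because $V_{\rm loc}$ has no such summand. Including $\tilde\alpha(D)$, we get
\[
\dim(K\cap V_A)\geq d+\tfrac12d(d-1)=\tfrac12d(d+1).
\]
If $s'>0$ as well, the same holds for $V_B$, and we are done.

Otherwise one of $s,s'$ is zero, so $q=0$. The other is positive, since $s=s'=0$ would give $p=p'=0$ and $\phi=0$. On the side with the positive coefficient, $K$ contains all of $D$, $\Lambda^2$ and $S^2_0$, of total dimension $d+d^2-1$. In addition, $\mu(\sum_ie_i\otimes e_i)$ is a nonzero vector of $V_0$, because the corresponding eigenvalue is $s+s'>0$. It lies in $K$, because $\pi_0\mfg=0$. Again $h\geq d(d+1)$.
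\end{proof}

\subsection{$\SO(d)$: mixed holistic parameters}

\begin{lemma}\label{Ltwo}
If $V_{AB}\neq C$ and $h<d(d+1)$, the theory is inert.
\end{lemma}

\begin{proof}
By the facts in Section~\ref{groups}, every mixed irreducible representation other than $D\otimes D$ has dimension greater than $d(d+1)$. So $K$ contains $D\otimes D$. The rest of $K$ has dimension less than $d$ and is therefore trivial. Thus $V_A=\alpha(D)$ and $V_B=\beta(D)$, and $V_{AB}$ consists of two copies of $D\otimes D$. In particular $\pi_A$ is a positive multiple of $\alpha\t$, so that $\pi_AX^2\alpha=0$ implies $X\alpha=0$. Rule (R2) and Lemma~\ref{Lconst} apply to both systems.

We show that every irreducible $\mfq\subset\mfg$ preserves $V_A$. If neither $\rho_A$ nor $\rho_B$ is $D$, this is (R2). If $\rho_B=D$, Lemma~\ref{Lconst} gives $\mfq V_A=0$.

Finally, let $\rho_A=D$ and $\rho_B\neq D$, and take $X\in\mfq$. The previous case with the systems exchanged gives $XV_B=0$. By (R2) we have $XV_{AB}\subset V_B$, so antisymmetry gives $XV_{AB}=0$. Hence $\pi_B$ and $\pi_C$ are constant along $\e^{tX}\omega_{ab}$. By Lemma~\ref{Lpos}(i), so is $\pi_A$. Therefore $\pi_AX^2\alpha=0$, and $XV_A=0$.

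So $\g$ preserves $V_A$, and likewise $V_B$, and it acts on them by rotations. The marginals of $G\omega_{ab}$ are $Ra$ and $R'b$, with rotations $R,R'$ that depend only on $G$. By Lemma~\ref{Lpos}(ii), the local statistics form a product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $h<d(d+1)$. By Lemma~\ref{Ltwo} we may assume $V_{AB}=C$. Lemma~\ref{Lcount} gives $\mfg_{AB}\,C=0$, and then Lemma~\ref{Lkill} gives $\mfg_{AB}=0$.

We have $(\dim V_A-d)+(\dim V_B-d)\leq h$. After exchanging the systems if necessary,
\[
\dim V_A-d<\tfrac12d(d+1)=d+\tfrac12d(d-1).
\]
Hence $V_A$ cannot contain both a second copy of $D$ and an irreducible summand different from $D$. Lemma~\ref{Linert}(b) completes the proof.
\end{proof}

\section{Conclusions}

We have shown that the no-interaction theorem for Bloch balls of dimension $d\geq5$ with local group $\SO(d)$ does not depend on exact Tomographic Locality. It holds up to $d(d+1)-1$ holistic parameters and fails with one more. The single parameter that suffices in real QT is a feature of low dimension. For every infinite family of transitive groups, the least number of holistic parameters that permits interaction or entanglement grows like $d^2$.

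Several values remain undetermined. For $\SO(4)$ we only know that the interaction threshold lies between 3 and 20. For $\SU(2)$, ${\rm U}(2)$, $\SU(3)$, ${\rm U}(3)$ and ${\rm G}_2$ we have not improved the bound $h\geq1$ of~\cite{MMPA}. For the unitary and symplectic families our upper and lower bounds differ by constant factors. Theorem~\ref{thm3}(b) shows that for subgroups of ${\rm U}(d/2)$ the threshold is really smaller than for $\SO(d)$.

The entanglement threshold for $\SO(d)$ is known only up to a term linear in $d$. The theory of Theorem~\ref{thm3}(c) obtains its entanglement from holistic correlations that are present in every independent preparation. A stronger notion of independence might therefore raise this threshold. It would also be interesting to extend the count to more than two systems, where~\cite{KM} covers the case $h=0$.

\appendix

\section{Proof of Theorem 3}

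In each construction, the identities $\pi\iota=\id$ and $\pi_0G=\pi_0$, and the two identities for $\lambda$, follow directly from the definitions. We verify~(\ref{pos}) and the stated properties. Throughout, $a,b,x,y$ are unit vectors.

\subsection{The exterior square}

The states in this theory have the form of Slater determinants of two fermions. Let
\[
V=\Lambda^2(\R^{1+d}\oplus\R^{1+d}),\qquad\iota(\hat a\otimes\hat b)=(\hat a,0)\wedge(0,\hat b),
\]
and let $\pi=\iota\t$ for the standard inner product. Denote the zeroth basis vectors of the two summands by $e_0,f_0$. Let $\g$ be the image of $\SO(2)\times\SO(2d)$, where the first factor rotates the plane of $e_0,f_0$ and the second rotates its complement. Let $\lambda(A,B)$ be induced by $\hat A\oplus\hat B$. Then
\[
h=(d+1)(2d+1)-(d+1)^2=d(d+1).
\]

A wedge product is unchanged when its two factors are rotated into each other. Hence every $G\omega_{ab}$ can be written as $(e_0+u)\wedge(f_0+v)$ with orthonormal $u,v\in\R^{2d}$. Place $x$ in the first summand and $y$ in the second. The left side of~(\ref{pos}) is then
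\[
\det(\id+M),\qquad M=\begin{bmatrix}x\cdot u&x\cdot v\\ y\cdot u&y\cdot v\end{bmatrix}.
\]
Both pairs $x,y$ and $u,v$ are orthonormal, so $M$ is a real contraction and the determinant is nonnegative.

The rotation $(p,q)\mapsto(p\cos\theta-q\sin\theta,\ p\sin\theta+q\cos\theta)$ of the two summands induces an element $G_\theta\in\g$ with
\[
\pi G_\theta\omega_{ab}=\cos^2\!\theta\ \hat a\otimes\hat b+\sin^2\!\theta\ \hat b\otimes\hat a .
\]
This continuously exchanges the states of the two systems, so the theory is interacting. This proves (a).

The interaction $G_\theta$ commutes with all $\lambda(A,A)$. It changes the local statistics only at second order in $\theta$, so it does not generate the precession required in~\cite{DB}.

\subsection{Unitary local groups}

Let $d=2n$ and identify $D$ with $\mathbb C^n$, keeping the real inner product. Let $e_0,\ldots,e_d$ be the standard basis of $\R^{1+d}$, and put
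\[
V=\R\oplus\Lambda^2\R^{1+d}\oplus(\mathbb C^n\otimes_\R\R^{1+d}),\qquad\omega_{ab}=(1,\ e_0\wedge b,\ a\otimes e_0+\I a\otimes b).
\]
Let $\g$ be the image of ${\rm U}(n)\times\SO(d+1)$, with $\lambda(A,B)=(A,\hat B)$. On the vector $(k,\Xi,\sum_j\xi_j\otimes e_j)$ define
\[
\pi_0=k,\qquad\pi_A=\xi_0,\qquad y\cdot\pi_B=(e_0\wedge y)\cdot\Xi,\qquad\pi_C=-\sum_{j\geq1}\I\xi_j\otimes e_j .
\]
Then $h=1+\frac32d(d+1)-(d+1)^2=d(d-1)/2$. For $d=2$ this is one parameter, as in real QT.

For $G=(U,R)$ the left side of~(\ref{pos}) is $1+\det M+x\cdot(\zeta Ua)$, where
\[
M=\begin{bmatrix}e_0\cdot Re_0&e_0\cdot Rb\\ y\cdot Re_0&y\cdot Rb\end{bmatrix},\qquad\zeta=M_{11}+M_{22}+\I(M_{12}-M_{21}).
\]
The matrix $M$ is a contraction. In terms of its singular values $\sigma_1,\sigma_2$,
\[
(1+\det M)^2-|\zeta|^2=(1-\sigma_1^2)(1-\sigma_2^2)\geq0 .
\]
Since $1+\det M\geq0$, this proves~(\ref{pos}).

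The first marginal is $(M_{11}+\I M_{12})Ua$, which depends on $b$ for suitable $R$. Now take $U=\id$, a unit vector $w\perp b$ in $D$, and $R$ with $Re_0=w$ and $Rb=b$. The correlation matrix is $a\otimes b-\I a\otimes w$. Any correlation matrix $u_1\otimes v_1+u_2\otimes v_2$ with orthonormal pairs $u_1,u_2$ and $v_1,v_2$ gives the CHSH value $2\sqrt2$ for the directions $u_1,u_2$ and $(v_1\pm v_2)/\sqrt2$. This proves (b).

\subsection{Entanglement with arbitrary local group}

Let $D'=D\oplus\R^2$. Let $g_1,g_2$ be an orthonormal basis of the second summand, and put $\Phi=g_1\otimes g_1+g_2\otimes g_2$. Let ${\cal F}$ be the five-dimensional space of real trigonometric polynomials in $\varphi$ of degree at most two, and let ${\cal F}_1$ be the span of $\cos\varphi$ and $\sin\varphi$. Put
\begin{eqnarray*}
V&=&\R\oplus(D'\otimes{\cal F})\oplus(D'\otimes{\cal F})\oplus(D'\otimes D'\otimes{\cal F}_1),\\
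\omega_{ab}&=&\big(1,\ p(\varphi)\,a,\ p(\varphi)\,b,\ \cos\varphi\ a\otimes b+\sin\varphi\ \Phi\big),
\end{eqnarray*}
where $p(\varphi)=\frac12\cos\varphi\,(1+\cos\varphi)$. The map $\pi$ evaluates at $\varphi=0$ and projects $D'$ onto $D$. The group $\g$ is the image of $\SO(d+2)\times\SO(d+2)\times\SO(2)$. Its first two factors rotate the copies of $D'$ belonging to the two systems, and the last translates $\varphi$. The local group acts on $D$ and fixes $g_1,g_2$. Then
\[
h=1+10(d+2)+2(d+2)^2-(d+1)^2=d^2+16d+28 .
\]

Let $G=(R,R',\varphi)$, and put $t=\cos\varphi$, $\xi=x\cdot Ra$ and $\eta=y\cdot R'b$. The left side of~(\ref{pos}) is
\[
1+p(\varphi)(\xi+\eta)+t\,\xi\eta+\sin\varphi\sum_{k=1}^2(x\cdot Rg_k)(y\cdot R'g_k).
\]
The last term is at most $|\sin\varphi|\,\Delta$ in absolute value, where $\Delta=\sqrt{(1-\xi^2)(1-\eta^2)}$. With $\xi_\pm=(1\pm\xi)/2$ and $\eta_\pm=(1\pm\eta)/2$, the other terms equal
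\[
(1+t)^2\,\xi_+\eta_++(1-t^2)\,\xi_-\eta_-+(1-t)(\xi_+\eta_-+\xi_-\eta_+).
\]
By the inequality of arithmetic and geometric means, this is at least
\[
\tfrac12\Delta\,\big[(1+t)\,|\sin\varphi|+1-t\big]\geq|\sin\varphi|\,\Delta .
\]
Hence~(\ref{pos}) holds. For $\varphi=\pi/2$, and rotations $R,R'$ that carry $g_1,g_2$ into $D$, the correlation matrix is $\sum_kRg_k\otimes R'g_k$. This gives the CHSH value $2\sqrt2$ and proves (c). \qed

\end{document}
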